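\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Common Denominators and Telescopers\\ for Rational Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Singer determined which rational functions of two variables have
telescopers, for all nine combinations of derivations, shifts and $q$-shifts.
We give a short, self-contained proof of the nine criteria. Necessity and
sufficiency both come from one observation: a telescoper exists exactly when
the successive derivatives or shifts of the function have a common denominator
modulo exact functions. We also describe the operators that occur as
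telescopers, correcting the earlier description in two of the nine cases.
\end{abstract}

\section{Introduction}\label{SECT:intro}

Creative telescoping~\cite{Z} finds equations for sums and integrals that
depend on a parameter, provided that a telescoper exists. For a rational
function this can be decided by watching its poles move.

To see how, let $f=1/(t^2+x^2)$ and suppose that some nontrivial combination
of the shifts $f(t+n,x)$, with coefficients rational in~$t$, is a difference
$g(t,x+1)-g(t,x)$. Modulo differences, all these shifts are then combinations
of finitely many of them, so they have a common denominator~$B$. Adding a
difference can translate the pole of $f(t+n,x)$ by an integer in the
$x$-direction, but cannot remove it. Hence $B$ is divisible by a translate of
$(t+n)^2+x^2$ for every~$n$, which is impossible. For $f=1/(2x-t)$, on the
other hand, two steps in $t$ amount to one step in~$x$. The denominator
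$(2x-t)(2x-t-1)$ then serves for all shifts, and a linear relation follows by
counting dimensions. We will see that this reasoning settles every case.

To state the problem, let $k$ be a field of characteristic zero, let
$K=k(t)$, and let $q\in k^*$ not be a root of unity. For $z\in\{t,x\}$, write
$D_z$ for the derivation $\partial/\partial z$, and $S_z$, $Q_z$ for the
substitutions $z\mapsto z+1$, $z\mapsto qz$. Put $\Delta_x=S_x-1$ and
$\Delta_{q,x}=Q_x-1$, and fix
\[
\partial_t\in\{D_t,S_t,Q_t\},\qquad \partial_x\in\{D_x,\Delta_x,\Delta_{q,x}\}.
\]
A \emph{telescoper} for $f\in K(x)$ is a nonzero operator
$L=\sum_i e_i\partial_t^i$ with $e_i\in K$ such that $L(f)=\partial_x(g)$ for
some $g\in K(x)$.
\begin{center}
\underline{Existence Problem.} \emph{Which $f\in K(x)$ have a telescoper?}
\end{center}
The answer (Theorem~\ref{THM:main}) is that, after a standard reduction
of~$f$, every root of its denominator must have the form shown in
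Table~\ref{TAB}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
 & $D_x$ & $\Delta_x$ & $\Delta_{q,x}$\\ \hline
$D_t$ & arbitrary & $c$ & $c$\\
$S_t$ & $c$ & $rt+c$ & $c$\\
$Q_t$ & $c$ & $c$ & $c\,t^r$\\ \hline
\end{tabular}
\caption{Admissible roots in $\overline K$, with $c\in\overline k$ and
$r\in\mathbb Q$.}\label{TAB}
\end{table}

The case $(D_t,D_x)$ is classical. Abramov and Le~\cite{AL} solved the case
$(S_t,\Delta_x)$, and Le~\cite{Le} its $q$-analogue. Chen and
Singer~\cite{CS} obtained the whole table. They develop three kinds of
residues with their exactness criteria, extend the operators
to~$\overline K$, solve four kinds of difference equations there, and then go
through the cases. The criteria have also been proved for hypergeometric,
$q$-hypergeometric and mixed terms~\cite{Ab03,CHM,CCFFL}, by separate arguments
that rest on structure theorems and additive decompositions for such terms.
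Closest to our method is reduction-based telescoping, which obtains a
telescoper by confining remainders to a finite-dimensional space. This was
done for $(D_t,D_x)$ in~\cite{BCCL}. Huang~\cite{Hu} recently did it for the two
unmixed discrete cases together, for ($q$-)hypergeometric terms, quoting the
known criteria for non-existence.

Our ingredients are known at least in special cases, and we credit them where
they appear. The simplification lies in using confinement as an
\emph{equivalence} (Proposition~\ref{PROP:den}), so that it gives both
directions in all nine cases. The proof then needs no residues, no criterion
for summability, no operators on~$\overline K$, and no construction of
telescopers or their common multiples. It assumes only Gauss's lemma, partial
fractions and linear algebra, and $k$ need not be algebraically closed.

Section~\ref{SECT:poles} shows how far poles can be changed by adding an exact
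function. Section~\ref{SECT:periodic} derives the table by comparing
coefficients. Section~\ref{SECT:tele} proves the existence theorem and then
uses it to describe the operators that are telescopers.

\section{Poles}\label{SECT:poles}

Call the elements of $\partial_x(K(x))$ \emph{exact}, and write $f\equiv h$ if
$f-h$ is exact. The map $\partial_x$ is $K$-linear and commutes
with~$\partial_t$, so every operator $\sum e_i\partial_t^i$ with $e_i\in K$
preserves congruences. Let $\tau$ be the identity, $S_x$ or~$Q_x$ according as
$\partial_x$ is $D_x$, $\Delta_x$ or~$\Delta_{q,x}$. In each case
$\tau^m h\equiv h$ for all $m\in\mathbb Z$.

A \emph{prime} is an irreducible polynomial in $k[t,x]$ of positive degree
in~$x$, taken up to a factor in~$k^*$. By Gauss's lemma these are the primes
of~$K[x]$, so two primes with a common root in $\overline K$ are equal. Primes
$p$ and $p'$ are \emph{equivalent}, written $p\sim p'$, if $p'=\tau^m p$ for
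some $m\in\mathbb Z$. A \emph{pole} of $h\in K(x)$ is a prime dividing its
denominator, and its \emph{order} is its multiplicity there.

Differentiation creates no new poles, and for $D\in\{D_t,D_x\}$,
\begin{equation}\label{EQ:order}
\text{if $Dp\ne0$, a pole $p$ of $h$ of order $j$ is a pole of $Dh$ of order $j+1$.}
\end{equation}
Indeed, $D(u/p^j)=(p\,Du-ju\,Dp)/p^{j+1}$, and $p\nmid Dp$ for reasons of degree.

\subsection{Reduced functions}

\begin{define}
For $\partial_x=D_x$, a function is \emph{reduced} if all its poles have order
one. For $\partial_x\ne D_x$, it is \emph{reduced} if no two distinct poles are
equivalent.
\end{define}

The next lemma is the reduction of Ostrogradsky and Hermite~\cite{Os,He} and
of Abramov~\cite{Ab75,Ab95}.

\begin{lemma}\label{LM:reduce}
\begin{enumerate}
\item[(i)] Every polynomial in $K[x]$ is congruent to an element of~$K$.
\item[(ii)] Every $f\in K(x)$ is congruent to a reduced function whose poles
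are among those of~$f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every positive integer is the degree of some $\partial_x(x^i)$, so leading
terms can be removed one at a time.

(ii) Write $f$ as a polynomial plus fractions $a/p^j$ with $a\in K[x]$. If
$\partial_x\neq D_x$, select one pole of $f$ from each equivalence class of its
poles, and move each fraction to the selected pole by a power of~$\tau$. If
$\partial_x=D_x$ and $j\ge2$, choose $u\in K[x]$ such that $p$ divides
$a+(j-1)u\,D_xp$. Then $a/p^j-D_x(u/p^{j-1})$ has denominator
dividing~$p^{j-1}$, and we repeat.
\end{proof}

\subsection{Persistence of poles}

The poles of a reduced function can be moved but not removed. In the discrete
cases this is Abramov's dispersion argument; see \cite[Lemma~3.2]{Hu} for a
version for ($q$-)hypergeometric terms.

\begin{lemma}\label{LM:persist}
Let $h$ be reduced, and let $p\ne x$ be a pole of $h$ of order~$j$. If
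$h\equiv a/B$ with $a,B\in K[x]$, then $B$ is divisible by the $j$th power of a
prime equivalent to~$p$.
\end{lemma}
\begin{proof}
Suppose not, and write $h-a/B=\partial_x g$. Then $p$ is a pole of
$\partial_xg$ of order~$j$, and no other prime equivalent to $p$ is a pole of
order at least~$j$. If $\partial_x=D_x$, then $j=1$, which
contradicts~\eqref{EQ:order}.

Otherwise $\partial_xg=\tau g-g$. The primes $\tau^ip$ are distinct: if
$\tau^mp=p$ with $m\neq0$, a root $\beta\ne0$ of $p$ would give infinitely many
roots $\beta+mi$ or~$q^{mi}\beta$. Let $I$ be the set of $i$ such that
$\tau^ip$ is a pole of $g$ of order at least~$j$. The corresponding set for
$\tau g$ is $I+1$. The set $I$ is finite, and it is nonempty because
$\tau g-g$ has order $j$ at~$p$. Hence $\tau g-g$ has poles of order at least
$j$ at both $\tau^{\min I}p$ and $\tau^{\max I+1}p$, a contradiction.
\end{proof}

\section{Periodic primes}\label{SECT:periodic}

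Call a prime \emph{admissible} if all its roots have the form given in
Table~\ref{TAB}. For $(D_t,D_x)$ every prime is admissible. In the rest of the
first row the admissible primes are those in~$k[x]$, since a prime with a root
$c\in\overline k$ is the minimal polynomial of $c$ over~$k$. The next lemma
explains the other six entries. For its unmixed cases, compare
\cite[Lemma~3]{AP} and~\cite[Section~4]{GHLZ}.

\begin{lemma}\label{LM:periodic}
Let $\partial_t=\sigma\in\{S_t,Q_t\}$. A prime $p$ is admissible if and only if
$\sigma^np\sim p$ for some $n\ge1$.
\end{lemma}
\begin{proof}
Suppose that $\theta p=\lambda p$ with $\theta=\sigma^n\tau^m$, $n\ge1$ and
$\lambda\in k^*$. Take $m=0$ if $\tau$ is the identity. We use the following
observation.
\begin{quote}
$(*)$ If $k[t,x]=k[u,v]$, where $\theta u=u+a$ and $\theta v=\mu v$ with
$a,\mu\in k^*$, then $p\in k[v]$.
\end{quote}
Indeed, writing $p=\sum p_i(u)v^i$ gives $\mu^ip_i(u+a)=\lambda p_i(u)$, so a
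nonconstant $p_i$ would have infinitely many roots.

Let $\sigma=S_t$. Apply $(*)$ with $u=t$, taking $v=x-\frac mn t$ if
$\tau=S_x$ and $v=x$ otherwise. The roots of $p$ have the form $\frac mnt+c$
or~$c$, respectively.

Let $\sigma=Q_t$. If $\tau=S_x$ and $m\ne0$, then $(*)$ with $u=x$ and $v=t$
gives $p\in k[t]$, which is impossible. So $\theta t=q^nt$ and $\theta x=q^mx$,
with $m=0$ unless $\tau=Q_x$. Since $q$ is not a root of unity, $ni+mj$ has the
same value $w$ on all monomials $t^ix^j$ of~$p$. Thus
$p=t^{w/n}P(xt^{-m/n})$ with $P$ a polynomial over~$k$, and the roots of $p$
have the form~$ct^{m/n}$.

Conversely, let $p$ be admissible with root~$\beta$. Write $r=m/n$ with
$n\ge1$, taking $m=0$ and $n=1$ when the table entry is~$c$. In the identity
$p(t,\beta)=0$, replace $t$ by $t+n$ if $\sigma=S_t$, and replace $t^{1/n}$ by
$qt^{1/n}$ if $\sigma=Q_t$. The result says that $\beta$ is a root of
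$\sigma^n\tau^mp$. This prime therefore equals~$p$.
\end{proof}

\section{Telescopers}\label{SECT:tele}

\subsection{Existence of telescopers}

The second half of the following proof is the dimension count
of~\cite{BCCL,Hu}.

\begin{prop}\label{PROP:den}
A function $f\in K(x)$ has a telescoper if and only if there is a nonzero
$B\in K[x]$ such that, for every $n\geq 0$,
\begin{equation}\label{EQ:den}
\partial_t^nf\equiv a_n/B\quad\text{for some }a_n\in K[x].
\end{equation}
\end{prop}
\begin{proof}
Let $L$ be a telescoper of order~$\rho$. Dividing $\partial_t^n$ by $L$ on the
right shows that $\partial_t^nf$ is congruent to a $K$-linear combination of the
$\partial_t^if$ with $i<\rho$. Take for $B$ a common denominator of these.

Conversely, assume~\eqref{EQ:den} and let $d=\deg_xB$. By division with
remainder and Lemma~\ref{LM:reduce}(i), each $\partial_t^nf$ is congruent to an
element of the $K$-span of $1$ and the $x^i/B$ with $0\le i<d$. So a nontrivial
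combination of $f,\partial_tf,\dots,\partial_t^{d+1}f$ is exact.
\end{proof}

\begin{theorem}\label{THM:main}
Let $f\in K(x)$, and let $h$ be any reduced function congruent to~$f$. For each
of the nine pairs $(\partial_t,\partial_x)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ has a telescoper;
\item[(b)] every pole of $h$ is admissible;
\item[(c)] $f$ is congruent to some function whose poles are all admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
Congruent functions have the same telescopers, and (b) trivially implies~(c).

(a)$\Rightarrow$(b). There is nothing to prove for $(D_t,D_x)$. In the other
cases every $\partial_t^nh$ is reduced, because $D_t$ creates no new poles and
$S_t$, $Q_t$ preserve orders and equivalence. Take $B$ as in
Proposition~\ref{PROP:den} for~$h$, and let $p$ be a pole of~$h$. The prime $x$
is admissible, so assume $p\neq x$.

If $\partial_t=D_t$ and $p\notin k[x]$, then $p$ is a pole of $D_t^nh$ of order
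greater than~$n$, by~\eqref{EQ:order}. Lemma~\ref{LM:persist} gives
$\deg_xB>n$ for all~$n$, which is absurd. So $p\in k[x]$.

If $\partial_t=\sigma\in\{S_t,Q_t\}$, then $\sigma^np\neq x$ is a pole of
$\sigma^nh$. By Lemma~\ref{LM:persist} it is equivalent to one of the finitely
many prime factors of~$B$. So two of the primes $\sigma^np$ are equivalent, and
$p$ is admissible by Lemma~\ref{LM:periodic}.

(c)$\Rightarrow$(a). We may assume that $f=a/b$, where $a\in K[x]$ and $b$ is a
product of admissible primes. It suffices to find $B$
satisfying~\eqref{EQ:den}.

If $\partial_t=D_t$, take $B=b$. For $\partial_x=D_x$ this works by
Lemma~\ref{LM:reduce}(ii), since every pole of $D_t^nf$ divides~$b$. Otherwise
it works because $b\in k[x]$.

If $\partial_t=\sigma\in\{S_t,Q_t\}$, Lemma~\ref{LM:periodic} gives $N\ge1$
with $\sigma^Np\sim p$ for all primes $p\mid b$. Take
$B=b\cdot\sigma(b)\cdots\sigma^{N-1}(b)$. Write $f$ as a polynomial plus
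fractions $u/p^j$ with $u\in K[x]$ and $p^j\mid b$. If $i$ is the remainder of
$n$ modulo~$N$, a power of $\tau$ carries $\sigma^n(u/p^j)$ to a fraction with
denominator $(\sigma^ip)^j$, which divides~$B$.
\end{proof}

\begin{remark}
The residual forms of~\cite{CS} are reduced, since their denominators are
squarefree or have their distinct roots in distinct $\mathbb Z$- or
$q^{\mathbb Z}$-orbits. Thus (a)$\Leftrightarrow$(b) contains all nine existence
theorems of that paper, namely Theorems 4.5--4.7, 4.9 and 4.11--4.15.
\end{remark}

\subsection{Characterization of telescopers}

Chen and Singer also ask which operators are telescopers of non-exact
functions. Their answer outside the case $(D_t,D_x)$ is that the operator must
have a nonzero solution in~$K$ \cite[Theorems 4.20 and 4.21]{CS}. The second of
these theorems, on the unmixed discrete cases, needs a correction.

\begin{example}
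The functions
\[
f_1=\frac1{2x-t}-\frac1{2x-t-1},\qquad f_2=\frac{x}{x^2-t}
\]
are reduced for $\Delta_x$ and $\Delta_{q,x}$ respectively. They are not exact,
by Lemma~\ref{LM:persist} with $B=1$, and
\[
(S_t+1)f_1=\Delta_x\Bigl(\frac1{2x-t-2}\Bigr),\qquad
(qQ_t^2-1)f_2=\Delta_{q,x}\Bigl(\frac{-qx}{x^2-q^2t}\Bigr).
\]
Neither telescoper has a nonzero solution $u\in K$. For the first, compare
leading coefficients. For the second, the order $\nu$ of $u$ at $t=0$ would
satisfy $q^{2\nu+1}=1$.
\end{example}

Now let $k$ be algebraically closed. Let $\Lambda$ be the group of roots of
unity in the case $(S_t,\Delta_x)$, the group of $\lambda\in k^*$ having a
positive power in $q^{\mathbb Z}$ in the case $(Q_t,\Delta_{q,x})$, and $\{1\}$
in the six mixed cases. For $L=\sum e_i\partial_t^i$ put
$L_\lambda=\sum\lambda^ie_i\partial_t^i$.

\begin{theorem}\label{THM:char}
Let $k$ be algebraically closed and $L\neq0$.
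\begin{enumerate}
\item[(i)] Outside the case $(D_t,D_x)$, $L$ is a telescoper of a non-exact
function if and only if $L_\lambda(u)=0$ for some $\lambda\in\Lambda$ and
$u\in K^*$.
\item[(ii)] In the case $(D_t,D_x)$, $L$ is a telescoper of a non-exact
function if and only if it has a nonzero solution in~$\overline K$. A
telescoper of minimal order has a basis of solutions in~$\overline K$.
\end{enumerate}
\end{theorem}

Part (i) uses a splitting into eigenvectors, a device that van Hoeij~\cite{vH}
applies to factor telescopers. Part (ii) is \cite[Theorem~4.16]{CS}, and for
completeness we include essentially the argument given there.

\begin{proof}
(i) Say that $h$ has \emph{weight} $\lambda$ if $L(uh)\equiv L_\lambda(u)h$ for
all $u\in K$. We claim that every function with admissible poles is a
$K$-linear combination of functions with weights in~$\Lambda$.

In the mixed cases this holds because the elements of $k(x)$ have weight~$1$.
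In the other two cases put $\sigma=\partial_t$. By partial fractions it
suffices to treat
\[
h=(nx-mt-c)^j\qquad\text{or}\qquad h=x^i(x^n-ct^m)^j,
\]
respectively, with $n\geq1$ and $i,j,m\in\mathbb Z$. Here
$\sigma^n\tau^mh=\mu h$ with $\mu=1$ or $\mu=q^{m(i+nj)}$, so
$\sigma^nh\equiv\mu h$. For each $\lambda$ with $\lambda^n=\mu$, the function
\[
h_\lambda=\sum_{\ell=0}^{n-1}\lambda^{-\ell}\sigma^\ell h
\]
satisfies $\sigma h_\lambda\equiv\lambda h_\lambda$ and so has
weight~$\lambda\in\Lambda$. Since $\sum_\lambda h_\lambda=nh$, the claim follows.

Let $L$ be a telescoper of a non-exact~$f$. By Theorem~\ref{THM:main} and the
claim, $f\equiv\sum_s u_sh_s$ with $u_s\in K^*$ and $h_s$ of weight
$\lambda_s\in\Lambda$. Take such a sum with the fewest terms. It is nonempty,
and its $h_s$ are linearly independent over $K$ modulo exact functions. From
$0\equiv L(f)\equiv\sum_s L_{\lambda_s}(u_s)h_s$ we get $L_{\lambda_s}(u_s)=0$.

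Conversely, if $L_\lambda(u)=0$, then $L$ is a telescoper of $u$ times any
function of weight~$\lambda$, so we need one that is not exact. In the mixed
cases take $1/(x-1)$. In the other two take $h_\lambda$, with $h=1/(nx-t)$ if
$\lambda^n=1$ and $h=x^{n+e}/(x^n-t)$ if $\lambda^n=q^e$, respectively. Apart
from~$x$, its poles are the pairwise inequivalent primes $nx-t-\ell$ or
$x^n-q^\ell t$ with $0\le\ell<n$. Each of these functions is reduced and has a
pole other than~$x$, so it is not exact by Lemma~\ref{LM:persist}.

(ii) The derivation $D_t$ extends uniquely to $\overline K$, has constant
field~$k$, and commutes with the Galois group. Differentiating partial
fractions shows that it also commutes with taking residues in~$x$. By
Lemma~\ref{LM:reduce}(ii), a function is exact if and only if its residues
vanish. So $L$ is a telescoper of $f$ if and only if it annihilates the
residues of~$f$, and a non-exact $f$ supplies a nonzero algebraic solution.
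Conversely, if $L(\alpha)=0$ and $\alpha\ne0$ has minimal polynomial
$P\in K[x]$, then $L$ annihilates the residues of $xD_x(P)/P$, which are the
conjugates of~$\alpha$.

Finally, the $k$-span $V$ of the residues of $f$ is Galois stable. The monic
operator of order $\dim V$ with solution space~$V$, given by a quotient of
Wronskians, therefore has coefficients in~$K$ and is a telescoper. Every
telescoper annihilates~$V$, so one of minimal order has solution space~$V$.
\end{proof}

\end{document}
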